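# A necessary and sufficient condition for validity of the spectral density-driven bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krampe, Kreiss and Paparoditis proved that their spectral density-driven bootstrap is valid for generalized autocovariances of short-memory linear processes with eight moments. We treat every linear process with four moments, assuming nothing about its memory and no limit law. Under two conditions on the resampling scheme, the bootstrap is valid uniformly over bounded spectral weights if and only if the covariance matrix is estimated consistently in relative Frobenius norm and, when the spectral density is square integrable, the innovation kurtosis is estimated consistently. We construct one data-driven bootstrap that is valid for all square-integrable spectral densities and all power-law covariances, including the Rosenblatt regime. No method can extend this to all regularly varying covariances.

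## 1. Setting and previous results

We observe $X_1,\dots,X_n$ from
$$X_t=\mu+\sum_{j\in\mathbb Z}\psi_j\varepsilon_{t-j},\qquad 0<\sum_j\psi_j^2<\infty, \tag{1}$$
where the $\varepsilon_t$ are i.i.d. with mean 0, variance 1 and $\kappa=E\varepsilon_0^4<\infty$. An integral without limits means $(2\pi)^{-1}\int_{-\pi}^{\pi}\cdots d\lambda$. The spectral density $f$ is normalized so that the autocovariances are $\gamma(h)=\int e^{ih\lambda}f$. We write $d_2$ for the Mallows (2-Wasserstein) distance.

The spectral density-driven bootstrap (SDDB) of Krampe, Kreiss and Paparoditis [8] factorizes an estimator $\hat f$. This gives Wold coefficients $\hat c_j$ and an innovation variance $\hat\sigma^2$. With $\hat\psi_j=\hat\sigma\hat c_j$, the bootstrap series is
$$X_t^*=\bar X+\sum_j\hat\psi_j\varepsilon^*_{t-j}. \tag{2}$$
Given the data, the $\varepsilon_t^*$ are i.i.d. with mean 0, variance 1 and fourth moment $\hat\kappa$.

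The main result of [8], Theorem 3.1, asserts $d_2$-validity at rate $\sqrt n$ for smooth functions of the generalized autocovariances
$$\frac1n\sum_{t,t'=1}^n d(t'-t)(X_t-\bar X)(X_{t'}-\bar X),\qquad \sum_h|d(h)|<\infty. \tag{3}$$
It assumes $\sum|j\psi_j|<\infty$, $E\varepsilon_0^8<\infty$, $\ell^1$-consistency of $(\hat c_j)$, $\sum j|\hat c_j|\le C$, and a bounded, consistent estimator of the fourth moment.

The strongest related results I know are the following.

* **Short memory.** Kreiss, Paparoditis and Politis [10] describe the range of the AR-sieve bootstrap. The frequency-domain bootstrap of Meyer, Paparoditis and Kreiss [12] allows nonlinear processes, but assumes eight moments, $\sum|h\gamma(h)|<\infty$ and $\inf f>0$. Yu, Kaiser and Nordman [17] weaken its conditions, still under short memory.
* **Long memory, bootstrap.** There are results for Whittle estimators [7], for regression and specification tests [4], and for sieve methods in fractionally integrated models [14]. For sample covariances, Zhai, Kolar and Wu [18] prove validity of block resampling, with rates and in high dimension. They assume Gaussian or light-tailed innovations and $|\psi_j|\le Cj^{-\beta}$ with $\beta>3/4$, which forces $f\in L^2$.
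* **Long memory, subsampling.** Subsampling handles non-Gaussian limits under Gaussian-subordination or weak-dependence conditions [1, 11]. It requires a limit law, and either self-normalization or an estimate of the rate.
* **Limit theory.** The $\sqrt n$ central limit theorem for sample autocovariances holds exactly when $f\in L^2$ (Hannan [3]). In long-memory models with $\gamma(h)\sim ch^{-\alpha}$, the rate changes at $\alpha=1/2$, and the limit is of Rosenblatt type for $\alpha<1/2$ [5, 6].

To my knowledge, no necessary and sufficient condition for bootstrap validity was known for the whole class (1), and no bootstrap was known to be valid on all of Hannan's class. Theorems 1 and 2 provide both, and Theorem 2 also goes beyond that class.

## 2. Results

Let $\|\cdot\|$ denote the Frobenius or Euclidean norm. Let $\Sigma$ and $\hat\Sigma$ be the $n\times n$ covariance matrices of (1) and (2), and let $\hat\gamma$ be the autocovariance of (2). Put
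$$s_n=\|\Sigma\|,\qquad \delta_n=\|\hat\Sigma-\Sigma\|/s_n .$$
Then
$$R_n:=s_n^2/n=\sum_{|h|<n}(1-|h|/n)\gamma(h)^2\ \uparrow\ \int f^2\in(0,\infty].$$
Thus $s_n\asymp\sqrt n$ exactly when $f\in L^2$. Always $s_n=o(n)$, because $\gamma(h)\to0$.

For a bounded, real, even function $\varphi$, let $T_n(\varphi)=(\int e^{i(t-t')\lambda}\varphi)_{t,t'\le n}$. Let $H=I-\mathbf 1\mathbf 1^\top/n$, and define
$$\mathcal A_n^0=\{T_n(\varphi):\|\varphi\|_\infty\le1\},\qquad \mathcal A_n=\mathcal A_n^0\cup H\mathcal A_n^0H .$$
With $Y=(X_t-\mu)_{t\le n}$ and $Y^*=(X_t^*-\bar X)_{t\le n}$, set
$$Q(A)=Y^\top AY-\operatorname{tr}(A\Sigma),\qquad Q^*(A)=Y^{*\top}AY^*-\operatorname{tr}(A\hat\Sigma).$$
The statistic (3) is $n^{-1}Y^\top HT_n(\varphi)HY$ with $\varphi(\lambda)=\sum_h d(h)\cos h\lambda$. The class $\mathcal A_n^0$ gives the known-mean versions. The uniform bootstrap error is
$$\Delta_n=\sup_{A\in\mathcal A_n}d_2\big(Q^*(A),Q(A)\big)/s_n,$$
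where the law of $Q^*$ is conditional on the data. Define $\Delta_n^0$ in the same way using $\mathcal A_n^0$.

We use two conditions that involve only the resampling scheme. For a filter $\psi$, put
$$\tau_n(\psi)=\sum_j\min(1,|j|/n)\,\psi_j^2\Big/\sum_j\psi_j^2 .$$

**(R1)** $\hat\kappa=O_P(1)$ and $E^*[\varepsilon_0^{*4}\min(1,\varepsilon_0^{*2}/\sqrt n)]\to_P0$.

**(R2)** $\tau_n(\hat\psi)\to_P0$.

Condition (R1) holds for Gaussian pseudo-innovations. When $\hat\kappa=O_P(1)$, it also holds for the three-point law of [8], which puts mass $1/(2\hat\kappa)$ at each of $\pm\sqrt{\hat\kappa}$ and the rest at 0. Condition (R2) holds for every filter supported on $o(n)$ initial lags. It also follows from $\sum j|\hat c_j|\le C$, since $\hat c_0=1$.

**Theorem 1.** *Let $X$ be any process (1), and let (2) satisfy (R1) and (R2). The following are equivalent:*

1. *$\Delta_n\to_P0$;*
2. *$\Delta_n^0\to_P0$;*
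3. *$\delta_n\to_P0$ and, if $f\in L^2$, also $\hat\kappa\to_P\kappa$.*

*If $f\notin L^2$, the implication $3\Rightarrow1$ holds without (R2).*

For $f\in L^2$ we have $\delta_n\le\|\hat f-f\|_{L^2}/\gamma(0)$. So $L^2$-consistency of $\hat f$ replaces $\ell^1$-consistency of the Wold coefficients, and the summability and eighth-moment assumptions of [8] disappear.

For smooth functions of these statistics, fix continuous even $\varphi_1,\dots,\varphi_P$. Put
$$M_n=\big(n^{-1}Y^\top HT_n(\varphi_p)HY\big)_{p\le P},\qquad \theta=\Big(\int\varphi_pf\Big)_{p\le P},$$
with bootstrap versions $M_n^*$ and $\hat\theta$. Let $g$ be continuously differentiable near $\theta$, and set
$$G_n=\frac n{s_n}\big(g(M_n)-g(EM_n)\big),\qquad G_n^*=\frac n{s_n}\big(g(M_n^*)-g(E^*M_n^*)\big).$$

**Corollary.** *Assume (R1), condition 3, and, if $f\in L^2$, (R2). Assume also that $\hat\gamma(h)\to_P\gamma(h)$ for each $h$, which is automatic if $f\in L^2$. Then the Lévy distance between the laws of $G_n^*$ and $G_n$ tends to 0 in probability. Moreover:*

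*(a) If $g$ is globally Lipschitz, the same holds in $d_2$, also after centering both variables at their means.*

*(b) If $\liminf (n/s_n)^2\operatorname{Var}(\nabla g(\theta)^\top M_n)>0$, the same holds in Kolmogorov distance.*

*(c) If the $\varphi_p$ are trigonometric polynomials, $EM_n$ and $E^*M_n^*$ may be replaced by $\theta$ and $\hat\theta$.*

The factor $n/s_n$ cancels in (b), so the user need not know the rate.

### A data-driven procedure

Choose any integers $m=m_n\to\infty$ with $m=o(n)$. Put $\ell=\lfloor n^{1/4}\rfloor$ and $N=\lfloor n/m\rfloor$. Let $\tilde\gamma$ be the usual mean-corrected sample autocovariance with divisor $n$, and let $\gamma^B(h)=(1-|h|/m)_+\tilde\gamma(h)$. Define the event
$$\mathcal L=\Big\{\|\gamma^B\|^2>\tilde\gamma(0)^2\sqrt{\log m}\ \text{ and }\ \tilde\gamma(\ell)>\tilde\gamma(\ell^2)>0\Big\}.$$

**Off $\mathcal L$**, take $\hat\gamma=\gamma^B$ and
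$$\hat\kappa=\max\Big\{1,\ 3+\frac{\hat v-2\|\gamma^B\|^2}{\tilde\gamma(0)^2}\Big\},\qquad \hat v=\frac1{Nm}\sum_{i=1}^N\Big(\sum_{t=(i-1)m+1}^{im}\big[(X_t-\bar X)^2-\tilde\gamma(0)\big]\Big)^2 .$$
Estimating $\kappa$ through the long-run variance of the squares is the idea used in [2, 9].

**On $\mathcal L$**, take $\hat\kappa=3$ and
$$\hat\gamma(h)=\gamma^B(h)+\hat c\,(m+|h|)^{-\hat\alpha},\qquad \hat c=\frac{\tilde\gamma(\ell)^2}{\tilde\gamma(\ell^2)},\qquad \hat\alpha=\frac{\log\big(\tilde\gamma(\ell)/\tilde\gamma(\ell^2)\big)}{\log\ell}.$$

Run the SDDB with the spectral density of $\hat\gamma$ and the three-point law. If the sample is constant, use any default.

**Theorem 2.** *This procedure satisfies $\Delta_n\to_P0$, and the Corollary applies to it, for every process (1) such that either*

*(a) $f\in L^2$, or*

*(b) $\gamma(h)\sim ch^{-\alpha}$ for some $c>0$ and $0<\alpha\le1/2$.*

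Case (a) allows zeros, jumps and square-integrable poles at unknown frequencies. Case (b) needs no second-order condition. Together they cover every stationary FARIMA process whose i.i.d. innovations have four moments.

The added tail is needed. For $\alpha<1/2$, any $\hat\gamma$ supported on $o(n)$ lags has $\delta_n\ge1-o(1)$. The next result shows that the constant $c$ in (b) cannot be replaced by a slowly varying function.

**Theorem 3.** *Fix $0<\alpha<1/2$. Consider the centered Gaussian linear processes with $\gamma(h)\sim L(h)h^{-\alpha}$, where $L$ is slowly varying and bounded away from 0 and $\infty$. No estimator of the standard deviation of the sample variance is ratio-consistent for every process in this class. Consequently, no resampling method achieves $\Delta_n\to_P0$ for every process in it.*

### The side conditions and the scope

*The Lindeberg part of (R1) cannot be dropped.* Let $X$ be i.i.d. $N(0,1)$ and $\hat\psi=\psi$. Let $\varepsilon^*$ be symmetric, equal to $\pm\sqrt n$ with probability $n^{-2}$ each, and equal to $\pm a_n$ otherwise, where $a_n^2=(1-2/n)/(1-2/n^2)$. Then $\delta_n=0$ and $\hat\kappa\to3$. With probability at least $1-2/n$, however, $Q^*(I)=n(a_n^2-1)=O(1)$, whereas $Q(I)/\sqrt n\Rightarrow N(0,2)$. Mean correction changes both by $O_P(1)$. So such a condition is also needed in [8, Theorem 3.1].

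*Condition (R2) cannot be dropped when $f\in L^2$.* Let $X_t=\varepsilon_t$ with $\kappa\ne3$. Take $Y_t^*=(\varepsilon_t^*+\varepsilon_{t-n}^*)/\sqrt2$, with $\varepsilon^*$ distributed as $\varepsilon$. Then $\delta_n=0$ and $\hat\kappa=\kappa$. But $\operatorname{Var}^*Q^*(I)/n$ equals $2+(\kappa-3)/2$ instead of $2+(\kappa-3)$.

The results concern scalar linear processes, so they do not contain the nonlinear or high-dimensional results cited above. Necessity in Theorem 1 is proved through the known-mean statistics. Nothing is claimed at scales finer than $s_n$, which matter when $f\notin L^2$ and $\varphi$ vanishes at the poles of $f$.

## 3. Two lemmas on quadratic forms

In this section $\psi$ and the law of $\varepsilon$ are nonrandom but may depend on $n$. Call such a sequence of models *admissible* if $\kappa$ is bounded and $E[\varepsilon^4\min(1,\varepsilon^2/\sqrt n)]\to0$. By dominated convergence, a fixed model (1) is admissible and has $\tau_n(\psi)\to0$. All statements also hold along subsequences. Write $s=s_n$ and $\gamma_0=\gamma(0)$.

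Let $U=(\psi_{t-j})_{1\le t\le n,\,j\in\mathbb Z}$, with columns $u_j$. Then
$$\Sigma=UU^\top,\qquad \|u_j\|^2\le\gamma_0,\qquad \sum_j\|u_j\|^2=n\gamma_0,\qquad \gamma_0\le s/\sqrt n .$$
For symmetric $A$ with $\|A\|_{op}\le1$, put $B=(b_{jk})=U^\top AU$. Then, with convergence in $L^2$,
$$Q(A)=\sum_{j\ne k}b_{jk}\varepsilon_j\varepsilon_k+\sum_jb_{jj}(\varepsilon_j^2-1).$$
For any symmetric $B$, such a form has variance
$$2\|B\|^2+(\kappa-3)\sum_jb_{jj}^2\le(\kappa+1)\|B\|^2. \tag{4}$$
In our case $\|B\|^2=\operatorname{tr}(A\Sigma A\Sigma)$, and
$$\|B\|\le s,\qquad |b_{jj}|\le\frac s{\sqrt n},\qquad \sum_jb_{jj}^2\le n\gamma_0^2,\qquad \rho_j:=\sum_kb_{jk}^2\le\frac{s^2}{\sqrt n}. \tag{5}$$
The last bound follows from $\rho_j=u_j^\top A\Sigma Au_j\le s\gamma_0$. It says that each innovation has small influence, however long the memory. This allows the Lindeberg replacement method for polynomials [13, 16].

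**Lemma 1.** *Take an admissible sequence and symmetric $A=A_n$ with $\|A\|_{op}\le1$. Then $(Q(A)/s)^2$ is uniformly integrable, and:*

*(a) If $S\ge s$ and $\sum_jb_{jj}^2=o(S^2)$, then $d_2(Q(A),Q_G(A))=o(S)$, where*
$$Q_G(A)=\zeta^\top\Sigma^{1/2}A\Sigma^{1/2}\zeta-\operatorname{tr}(A\Sigma),\qquad\zeta\sim N(0,I_n).$$

*(b) If $\|\Sigma\|_{op}=o(s)$, then $d_2\big(Q(A),N(0,\operatorname{Var}Q(A))\big)=o(s)$.*

*Proof.* Rescale so that $s=1$. Let $(Z_j,W_j)$ be i.i.d. centered Gaussian pairs with the covariance matrix of $(\varepsilon,\varepsilon^2-1)$. Put
$$\tilde Q=\sum_{j\ne k}b_{jk}Z_jZ_k+\sum_jb_{jj}W_j .$$
Then $\operatorname{Var}\tilde Q=\operatorname{Var}Q\le C$. Also $E\tilde Q^4\le C$, by equivalence of moments for Gaussian polynomials of degree two.

We compare characteristic functions at a fixed $t$. We may restrict to finitely many indices, since the bounds below do not depend on their number. Replace the pairs $(\varepsilon_j,\varepsilon_j^2-1)$ by $(Z_j,W_j)$ one at a time.

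At step $j$ the sum has the form $R+Lx+b_{jj}y$. Here $(x,y)$ is the pair being replaced, and $(R,L)$ is independent of it. Since $L=2\sum_{k\ne j}b_{jk}x_k$ with independent standardized $x_k$ of bounded fourth moment, $E|L|^3\le C\rho_j^{3/2}$.

Expand $e^{it(Lx+b_{jj}y)}$ to second order. The polynomial terms have the same conditional expectation for both pairs. The remainder is at most $C_t\,\omega(Lx+b_{jj}y)$, where $\omega(v)=\min(v^2,|v|^3)$ satisfies $\omega(v+v')\le8\omega(v)+8\omega(v')$. By (5),
$$\begin{aligned}|Ee^{itQ}-Ee^{it\tilde Q}|&\le C_t\sum_j\Big(\rho_j^{3/2}+|b_{jj}|^3+E\,\omega\big(b_{jj}(\varepsilon^2-1)\big)\Big)\\&\le C_t\Big(n^{-1/4}+E[\varepsilon^4\min(1,\varepsilon^2/\sqrt n)]\Big)\to0 .\end{aligned}$$

Along any subsequence on which $\tilde Q$ converges in law, its second moment converges to that of the limit. Then $Q$ has the same limit and the same second moments. Hence $d_2(Q,\tilde Q)\to0$, and $Q^2$ is uniformly integrable.

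(a) The variable $\sum_{j,k}b_{jk}Z_jZ_k-\operatorname{tr}B$ has the law of $Q_G$. It differs from $\tilde Q$ by $\sum_jb_{jj}(Z_j^2-1-W_j)$, whose variance is at most $C\sum_jb_{jj}^2$.

(b) The off-diagonal part of $B$ has operator norm at most $2\|\Sigma\|_{op}\to0$. Diagonalize it, and regress $W_j$ on $Z_j$. This writes $\tilde Q$ as
$$\sum_i\big(l_i(\zeta_i^2-1)+\beta_i\zeta_i\big)$$
plus an independent centered normal variable, with $\zeta_i$ i.i.d. standard normal and $\max|l_i|\to0$. The log characteristic function of a summand is
$$-itl-\tfrac12\log(1-2itl)-\frac{t^2\beta^2}{2(1-2itl)}=-\frac{t^2}2(2l^2+\beta^2)+O\big(|l|(l^2+\beta^2)\big).$$
Summing, and using the fourth-moment bound, proves (b). ∎

**Lemma 2.** *Let $\tau=\tau_n(\psi)$ and $\eta=6\sqrt\tau+2/n$. Then $\|u_j\|_1^2\le n\gamma_0\eta$ for all $j$. If $T\in\mathcal A_n^0$ and $A\in\{T,HTH\}$, then, for an absolute constant $C$,*
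$$\Big|\sum_jb_{jj}^2-\frac{(\operatorname{tr}T\Sigma)^2}n\Big|\le Cn\gamma_0^2\sqrt\eta .$$

*Proof.* With $r=n\sqrt\tau$ we have $\sum_{|k|>r}\psi_k^2\le\gamma_0\sqrt\tau$. Applying Cauchy–Schwarz separately to the lags $|k|\le r$ and $|k|>r$ gives
$$\|u_j\|_1^2\le2(2r+1)\gamma_0+2n\gamma_0\sqrt\tau=n\gamma_0\eta .$$

Let $A=T=T_n(\varphi)$ and $a=\int\varphi f$, so that $|a|\le\gamma_0$. Put $v_j=(\psi_{t-j})_{t\in\mathbb Z}$ and extend $u_j$ by zero. The doubly infinite Toeplitz matrix of $\varphi$ has norm at most 1. Its quadratic form equals $a$ at $v_j$ and $b_{jj}$ at $u_j$. Counting indices gives
$$\sum_{j=1}^n\|v_j-u_j\|^2=\sum_{j\notin[1,n]}\|u_j\|^2=\sum_k\min(n,|k|)\psi_k^2=n\gamma_0\tau .$$

Put $e_j=b_{jj}-a1_{\{1\le j\le n\}}$. Then $|e_j|\le2\sqrt{\gamma_0}\,\|v_j-u_j\|$ for $1\le j\le n$, and $|e_j|\le\|u_j\|^2$ otherwise. Therefore
$$\sum_je_j^2\le5n\gamma_0^2\tau,\qquad|\operatorname{tr}T\Sigma-na|\le\sum_j|e_j|\le3n\gamma_0\sqrt\tau .$$
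This proves the claim for $T$.

Passing to $HTH$ changes $b_{jj}$ by at most $2\|u_j\|\|u_j\|_1/\sqrt n$. The squares of these changes sum to at most $4n\gamma_0^2\eta$, which proves the claim for $HTH$. ∎

We also record, for $T\in\mathcal A_n^0$,
$$\|HTH-T\|\le\|(I-H)TH\|+\|T(I-H)\|\le2. \tag{6}$$

## 4. Proof of Theorem 1

We first reduce to nonrandom bootstrap models. Fix $K\ge\kappa$. On the event $\{\hat\kappa>K\}$, replace the bootstrap model by the true one. This preserves all hypotheses, and the event has uniformly small probability when $K$ is large. So we may assume $\hat\kappa\le K$. Passing to almost surely convergent subsequences, it suffices to treat a nonrandom admissible sequence of bootstrap models.

Hats denote the quantities of Section 3 for these models. The implication $1\Rightarrow2$ is trivial.

### Sufficiency: $3\Rightarrow1$

Here $\hat s/s\to1$. It suffices to treat an arbitrary sequence $A\in\mathcal A_n$, where $A\in\{T,HTH\}$ and $T\in\mathcal A_n^0$.

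**Case $f\in L^2$.** Since $\gamma\in\ell^2$,
$$\|\Sigma\|_{op}\le\sum_{|h|<n}|\gamma(h)|=o(\sqrt n).$$
Hence also $\|\hat\Sigma\|_{op}\le\|\Sigma\|_{op}+\delta_ns=o(s)$. By Lemma 1(b), it remains to show that the two variances differ by $o(n)$. We have
$$|\operatorname{tr}(A\hat\Sigma A\hat\Sigma)-\operatorname{tr}(A\Sigma A\Sigma)|\le\delta_ns(s+\hat s)=o(n),$$
$$|\operatorname{tr}T(\hat\Sigma-\Sigma)|\le\sqrt n\,\delta_ns=o(n).$$
Also $\hat\gamma_0\to\gamma_0$ and $\hat\kappa\to\kappa$. Now (4) and Lemma 2 give the claim.

**Case $f\notin L^2$.** Now $\sqrt n\gamma_0=o(s)$ and $\sqrt n\hat\gamma_0\le\sqrt n\gamma_0+\delta_ns=o(s)$. By (5) and Lemma 1(a), with $S=\max(s,\hat s)$, it suffices to compare the two Gaussian forms.

Put $P=\Sigma^{1/2}$ and $\hat P=\hat\Sigma^{1/2}$. We use the argument of Powers and Størmer [15]. If $x$ is a unit eigenvector of $P-\hat P$ with eigenvalue $l$, then
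$$|x^\top(P^2-\hat P^2)x|=|l|\,x^\top(P+\hat P)x\ge l^2 .$$
Squaring and summing over an eigenbasis gives $\|P-\hat P\|_{(4)}^2\le\|\Sigma-\hat\Sigma\|$, where $\|\cdot\|_{(4)}$ is the Schatten 4-norm.

Use the same $\zeta$ in both Gaussian forms. By Hölder's inequality for Schatten norms, their $L^2$ distance is
$$\sqrt2\,\|PAP-\hat PA\hat P\|\le\sqrt2\,(\delta_ns)^{1/2}(s^{1/2}+\hat s^{1/2})=o(s).$$
Condition (R2) was not used in this case.

### Necessity: $2\Rightarrow3$

Put $S=\max(s,\hat s)$. We recover in turn the variances of the periodogram ordinates, their means, and the covariance matrix.

We need one preliminary bound. Split the matrix $U$ for sample size $2n$ into its upper and lower halves $U_1,U_2$. Then $s_{2n}=\|U_1^\top U_1+U_2^\top U_2\|\le2s_n$. Hence, for either model,
$$n\sum_{|h|<n}\gamma(h)^2\le s_{2n}^2\le4s_n^2. \tag{7}$$

**Step 1: variances of periodogram ordinates.** Let $\lambda_k=\pi(k-\frac12)/n$ for $1\le k\le n$. The $2n$ points $\pm\lambda_k$ are equally spaced, so averaging over them integrates every trigonometric polynomial of degree less than $2n$ exactly. Put
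$$E_k=n^{-1}\big(\cos((t-t')\lambda_k)\big)_{t,t'\le n}.$$
These matrices are positive semidefinite, have rank at most 2, and sum to $I$.

Let $F_n$ be the Fejér kernel, with Fourier coefficients $(1-|h|/n)_+$. The de la Vallée Poussin kernel $V=2F_{2n}-F_n$ has Fourier coefficients 1 for $|h|\le n$. For $a\in[-1,1]^n$ put
$$\varphi_a(\lambda)=\frac1{2n}\sum_ka_k\big(V(\lambda-\lambda_k)+V(\lambda+\lambda_k)\big).$$
Then $T_n(\varphi_a)=\sum_ka_kE_k$. Since $|V|\le2F_{2n}+F_n$, exact quadrature gives $\|\varphi_a\|_\infty\le3$. Condition 2 therefore implies
$$\sup_ad_2\Big(\sum_ka_kQ(E_k),\ \sum_ka_kQ^*(E_k)\Big)=o(S). \tag{8}$$

Both standard deviations in (8) are $O(S)$, so the variances differ by $o(S^2)$, uniformly in $a$. Let $v_k=\operatorname{Var}Q(E_k)$. Average over independent random signs $a_k$ on a set $J$, with $a_k=0$ off $J$. This gives $\sum_{k\in J}(v_k-\hat v_k)=o(S^2)$, uniformly in $J$. Hence
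$$\sum_k|v_k-\hat v_k|=o(S^2). \tag{9}$$

**Step 2: means at interior frequencies.** Let $z_k=(e^{it\lambda_k})_{t\le n}$, so that $E_k=(z_k\bar z_k^\top+\bar z_kz_k^\top)/(2n)$. By (4),
$$v_k=p_k^2+r_k^2+(\kappa-3)w_k,$$
where
$$p_k=\frac{\bar z_k^\top\Sigma z_k}n=\operatorname{tr}(E_k\Sigma)\ge0,\qquad r_k=\frac{|z_k^\top\Sigma z_k|}n,\qquad w_k=\sum_j(u_j^\top E_ku_j)^2 .$$
Lemma 2 gives $u_j^\top E_ku_j\le\|u_j\|_1^2/n\le\gamma_0\eta$. Since $\sum_kE_k=I$,
$$\sum_kw_k\le n\gamma_0^2\eta\le\eta s^2=o(S^2). \tag{10}$$

Summing a geometric series along each diagonal of $\Sigma$ gives
$$r_k=\frac{\big|\sum_{|h|<n}\gamma(h)\sin((n-|h|)\lambda_k)\big|}{n\sin\lambda_k}\le\frac{|q(\lambda_k)|}{n\sin\lambda_k},\qquad q(\lambda)=\sum_{|h|<n}\gamma(h)e^{i|h|\lambda}.$$
By quadrature and (7), $\sum_k|q(\lambda_k)|^2=n\int|q|^2\le8s^2$. Fix an integer $L\ge1$. For $L<k\le n-L$ we have $n\sin\lambda_k\ge2L$, so these $r_k^2$ sum to at most $2s^2/L^2$.

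The same bounds hold with hats, using (R2) for (10). Since $p_k,\hat p_k\ge0$, (9) yields
$$\sum_{L<k\le n-L}(p_k-\hat p_k)^2\le\sum_{L<k\le n-L}|p_k^2-\hat p_k^2|\le o(S^2)+4S^2/L^2. \tag{11}$$

**Step 3: the remaining frequencies.** We claim that $\max_k|p_k-\hat p_k|=o(S)$. Take any sequence $k=k_n$. By (10) and Lemma 1(a), $Q(E_k)/S$ is within $o(1)$ in $d_2$ of
$$x(\zeta_1^2-1)+y(\zeta_2^2-1),\qquad x,y\in[0,1],\quad x+y=p_k/S .$$
The same holds with hats. Pass to a subsequence on which $x,y,\hat x,\hat y$ converge. By (8), the two limit laws coincide. The smallest point in the support of such a law is $-(x+y)$, so $x+y$ and $\hat x+\hat y$ have the same limit. This proves the claim.

Apply the claim to the $2L$ indices omitted from (11), and then let $L\to\infty$. We obtain
$$\sum_{k=1}^n(p_k-\hat p_k)^2=o(S^2). \tag{12}$$

**Step 4: conclusion.** Let $D=\hat\gamma-\gamma$. Since $p_k=\sum_{|h|<n}(1-|h|/n)\gamma(h)e^{ih\lambda_k}$, quadrature shows that the sum in (12) equals $n\sum_{|h|<n}(1-|h|/n)^2D(h)^2$. By Cauchy–Schwarz and (7),
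$$\|\hat\Sigma-\Sigma\|^2=n\sum_{|h|<n}(1-|h|/n)D(h)^2\le o(S)\Big(n\sum_{|h|<n}D(h)^2\Big)^{1/2}=o(S^2).$$
It follows that $\hat s/s\to1$ and $\delta_n\to0$.

If $f\in L^2$, this also gives $\hat\gamma_0\to\gamma_0$. By (4) and Lemma 2,
$$\operatorname{Var}Q(I)=2s^2+(\kappa-3)n\gamma_0^2+o(n), \tag{13}$$
and likewise with hats. The two variances differ by $o(n)$, so $\hat\kappa\to\kappa$. ∎

## 5. Proof of the Corollary

Use the same reduction to nonrandom models. For a trigonometric polynomial $\varphi=\sum_hd(h)e^{ih\lambda}$ and $T=T_n(\varphi)$,
$$\operatorname{tr}(HTH\Sigma)-n\int\varphi f=\operatorname{tr}\big((HTH-T)\Sigma\big)-\sum_h|h|d(h)\gamma(h) \tag{14}$$
for large $n$. By (6), this is $O(s_n)$, and it differs from its bootstrap version by $o(s_n)$.

Since $s_n=o(n)$ and $\hat\gamma(h)\to\gamma(h)$, both $EM_n$ and $E^*M_n^*$ tend to $\theta$ when the $\varphi_p$ are trigonometric polynomials. Uniform approximation extends this to continuous $\varphi_p$, because $|\operatorname{tr}(A\Sigma)|\le n\gamma_0\|A\|_{op}$ in either model.

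As $x,y\to\theta$, we have $g(x)-g(y)=\nabla g(\theta)^\top(x-y)+o(\|x-y\|)$. With $A=HT_n\big(\sum_p\partial_pg(\theta)\varphi_p\big)H$, it follows that
$$G_n=Q(A)/s_n+o_P(1),\qquad G_n^*=Q^*(A)/s_n+o_{P^*}(1).$$
Theorem 1 now gives convergence in Lévy distance.

(a) If $g$ is Lipschitz, the squared remainders are uniformly integrable by Lemma 1, so the remainders vanish in $L^2$. Centering both laws at their means does not increase $d_2$.

(b) By Pólya's theorem, it suffices that every subsequential limit law of $Q(A)/s_n$ be continuous. Each has positive variance, by uniform integrability. If $f\in L^2$, it is normal. Otherwise it is a limit of laws $\sum_il_i(\zeta_i^2-1)$. Along a further subsequence, either $\max|l_i|\to0$ and the limit is normal, or the limit has a convolution factor $l(\zeta^2-1)$ with $l\ne0$. In both cases it is continuous.

(c) By (14), the change of centering adds bounded constants to the two expansions, and their difference tends to 0. ∎

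## 6. Proof of Theorem 2

For a nonconstant sample, the spectral density of $\gamma^B$ is a nonzero, nonnegative trigonometric polynomial of degree less than $m$. For $a>0$,
$$(m+|h|)^{-a}=\Gamma(a)^{-1}\int_0^\infty x^{a-1}e^{-mx}e^{-x|h|}\,dx$$
is a mixture of AR(1) covariances, so it has a nonnegative integrable spectral density. Thus $\log\hat f$ is integrable in both branches, and the SDDB is well defined.

Apply (4)–(6) with $\varphi(\lambda)=\cos h\lambda$. Uniformly in $|h|<n$,
$$E\big(\tilde\gamma(h)-(1-|h|/n)\gamma(h)\big)^2\le Cs_n^2/n^2=CR_n/n. \tag{15}$$
In particular $\tilde\gamma(0)\to_P\gamma(0)$, so the sample is nonconstant with probability tending to 1. With $w(h)=(1-|h|/m)_+(1-|h|/n)$, (15) gives
$$E\|\gamma^B-w\gamma\|^2\le CmR_n/n=o(R_n). \tag{16}$$

### Case (a)

By (16) and dominated convergence, $\|\gamma^B-\gamma\|\to_P0$. Hence $P(\mathcal L)\to0$ and $\delta_n\to_P0$. Off $\mathcal L$, the Fejér–Riesz theorem shows that the Wold filter is supported on $\{0,\dots,m-1\}$. So (R2) holds.

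It remains to prove
$$\hat v\to_Pv:=2\|\gamma\|^2+(\kappa-3)\gamma(0)^2 ,$$
since this gives $\hat\kappa\to_P\kappa$ and hence (R1).

For a sequence $D$, define the seminorm
$$|D|_n^2=\frac1{Nm}\sum_{i=1}^N\Big(\sum_{t=(i-1)m+1}^{im}D_t\Big)^2 .$$
Take $D_t=Y_t^2-\gamma(0)$. By (13), $E|D|_n^2\to v$. The sequence used in $\hat v$ differs from $D_t$ by
$$-2\bar YY_t+\bar Y^2+\gamma(0)-\tilde\gamma(0).$$
We have $E\bar Y^2\le s_n/n=O(n^{-1/2})$ and $E|Y|_n^2\le s_m=O(m^{1/2})$. A constant sequence $b$ has seminorm $\sqrt m\,|b|$. Together with (15), this gives
$$\hat v^{1/2}=|D|_n+O_P\big((m/n)^{1/4}\big).$$

Let $Y^K$ be the linear process with filter $(1-|j|/K)_+\psi_j$, and put $D_t^K=(Y_t^K)^2-E(Y_t^K)^2$. Let $f_\pm$ be the spectral densities of $Y\pm Y^K$. Since $f\in L^2$, the transfer function of $\psi$ lies in $L^4$, and its Fejér means converge in $L^4$. So, as $K\to\infty$, $\|f_-\|_{L^2}\to0$ while $\|f_+\|_{L^2}$ stays bounded.

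Let $U_\pm$ and $\Sigma_\pm$ be the matrices of Section 3 for $Y\pm Y^K$ and sample size $m$. A block sum of $D-D^K$ is a centered quadratic form in $\varepsilon$ whose matrix is the symmetric part of $U_-^\top U_+$. Moreover,
$$\|U_-^\top U_+\|^2=\operatorname{tr}(\Sigma_-\Sigma_+)\le m\|f_-\|_{L^2}\|f_+\|_{L^2}.$$
By (4),
$$\sup_nE|D-D^K|_n^2\to0\qquad(K\to\infty). \tag{17}$$

Fix a large $K$. For $m\ge2K$, the normalized block sums of $D^K$ are identically distributed and 1-dependent. Their squares are uniformly integrable by Lemma 1, and their variances tend to a limit $v_K$ by (13). Apply the weak law for uniformly integrable triangular arrays to the odd and even blocks separately. Since $N\to\infty$, this gives $|D^K|_n^2\to_Pv_K$.

By (17), $v_K\to v$ and $|D|_n^2\to_Pv$. Hence $\hat v\to_Pv$, and Theorem 1 applies.

### Case (b)

Here $f\notin L^2$. We have $R_n\asymp n^{1-2\alpha}$ if $\alpha<1/2$, and $R_n\asymp\log n$ if $\alpha=1/2$. In both cases,
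$$mR_n/n=o(R_m),\qquad m^{1-2\alpha}=o(R_n),\qquad\|w\gamma\|^2\asymp R_m\gtrsim\log m .$$
By (16), the first inequality defining $\mathcal L$ therefore holds with probability tending to 1.

For $h\in\{\ell,\ell^2\}$ we have $\gamma(h)\gtrsim n^{-\alpha/2}$, while the error in (15) is $O_P(n^{-\alpha}\sqrt{\log n})$. So $\tilde\gamma(h)=ch^{-\alpha}(1+o_P(1))$ at both lags. It follows that
$$P(\mathcal L)\to1,\qquad\hat c\to_Pc,\qquad(\hat\alpha-\alpha)\log n\to_P0 .$$
Thus (R1) holds, and uniformly in $|h|<n$,
$$\hat c\,(m+|h|)^{-\hat\alpha}=c\,(m+|h|)^{-\alpha}(1+o_P(1)). \tag{18}$$

Consider the deterministic error $b(h)=w(h)\gamma(h)+c(m+|h|)^{-\alpha}-\gamma(h)$. For $|h|\le m$ we have $1-w(h)\le2|h|/m$, so $|b(h)|\le Cm^{-\alpha}$. For $|h|>m$,
$$|b(h)|\le Cm|h|^{-\alpha-1}+\big|\gamma(h)-c|h|^{-\alpha}\big| .$$
Hence $\sum_{|h|<n}b(h)^2\le Cm^{1-2\alpha}+o(R_n)=o(R_n)$. Combining this with (16) and (18),
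$$\delta_n^2\le R_n^{-1}\sum_{|h|<n}\big(\hat\gamma(h)-\gamma(h)\big)^2\to_P0 .$$
The last assertion of Theorem 1 gives $\Delta_n\to_P0$. Finally, (15) and (18) give $\hat\gamma(h)\to_P\gamma(h)$ for each $h$, so the Corollary applies. ∎

## 7. Proof of Theorem 3

We iterate Le Cam's two-point argument. For measurable $w:(0,1]\to[1,2]$, let $P_w$ be the centered Gaussian law with
$$\gamma_w(h)=\int_0^1e^{-x|h|}x^{\alpha-1}w(x)\,dx ,$$
and let $\Sigma_w$ be its $n\times n$ covariance matrix. Its spectral density is $f_w=\int_0^1\Pi_x\,x^{\alpha-1}w(x)\,dx$, where
$$\Pi_x(\lambda)=\sum_he^{-x|h|}e^{ih\lambda}\asymp \frac{x}{x^2+\lambda^2}.$$
A Gaussian process with a spectral density has the form (1). If $w$ is slowly varying at 0, dominated convergence gives $\gamma_w(h)\sim\Gamma(\alpha)w(1/h)h^{-\alpha}$, so $P_w$ belongs to the class.

The standard deviation of $Q(H)$ is $\sqrt2\,\sigma_n(w)$, where $\sigma_n(w)=\|H\Sigma_wH\|$. Throughout the class, $\|H\Sigma H\|\asymp s_n\asymp n^{1-\alpha}$. For the lower bound, let $k=\lfloor n/2\rfloor$ and $V_k=\operatorname{Var}(X_1+\dots+X_k)$. Test $\Sigma$ on the unit vector proportional to $k$ entries $+1$ followed by $k$ entries $-1$. This vector is orthogonal to $\mathbf 1$, and it gives
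$$\frac{4V_k-V_{2k}}{2k}\sim(2^\alpha-1)\frac{V_{2k}}{2k}\asymp n^{1-\alpha}.$$
So $\Delta_n\to_P0$ would yield a ratio-consistent estimator of $\sigma_n$. It remains to show that no such estimator exists.

**Separation.** Suppose $w=a\in\{1,2\}$ on $(0,K/n]$. Since $\|T_n(\Pi_x)\|^2\le Cn/x$,
$$|\sigma_n(w)-a\sigma_n(1)|\le C\sqrt n\int_{K/n}^1x^{\alpha-3/2}\,dx\le CK^{\alpha-1/2}\sigma_n(1).$$
Fix $K\ge1$ so large that this gives, for all large $n$,
$$|\sigma_n(w)/\sigma_n(1)-a|\le1/10. \tag{19}$$

**Contiguity.** We have $f_1(\lambda)\gtrsim|\lambda|^{\alpha-1}$. Cauchy–Schwarz gives $T_n(f_1)^{-1}\preceq T_n(1/f_1)$. Using subadditivity of $|\lambda|^{1-\alpha}$ on the circle,
$$\operatorname{tr}\big(\Sigma_1^{-1}T_n(\Pi_x)\big)\le Cn\int|\lambda|^{1-\alpha}(F_n*\Pi_x)\le Cn\,(n^{\alpha-1}+x^{1-\alpha}).$$

Suppose $w'-w$ has constant sign and vanishes on $[D/n,1]$, where $D\ge1$. The eigenvalues $\nu_i$ of $\Sigma_w^{-1}\Sigma_{w'}$ lie in $[1/2,2]$, all on the same side of 1. Since $\Sigma_w\succeq\Sigma_1$,
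$$\sum_i|\nu_i-1|\le Cn\int_0^{D/n}(n^{\alpha-1}+x^{1-\alpha})x^{\alpha-1}\,dx\le CD .$$
The Kullback–Leibler divergence of the two sample laws is therefore $\frac12\sum_i(\nu_i-1-\log\nu_i)\le CD$. By the entropy inequality, every event $B$ determined by $X_1,\dots,X_n$ satisfies
$$P_{w'}(B)\le\frac{CD+\log2}{\log(1/P_w(B))}. \tag{20}$$

**Construction.** Suppose $\tilde\sigma_n$ is ratio-consistent for every process in the class. Start with $w_1\equiv1$ and $x_1=1$. Given a continuous $w_k$ equal to $a_k\in\{1,2\}$ on $(0,x_k]$, put $a_{k+1}=3-a_k$.

For $n$ with $Ke^k/n<x_k$, define $w'$ to equal $a_{k+1}$ on $(0,K/n]$, to equal $w_k$ on $[Ke^k/n,1]$, and to be affine in $\log x$ in between. Let
$$B_{k,n}=\{|\tilde\sigma_n/\sigma_n(1)-a_k|\ge1/4\}.$$
By consistency and (19), $P_{w_k}(B_{k,n})\to0$ as $n\to\infty$. By (20) with $D=Ke^k$, we can choose $n=n_k>n_{k-1}$ so that $P_{w'}(B_{k,n_k})<1/4$. Set $w_{k+1}=w'$.

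Changing $w_{k+1}$ on $(0,x]$ changes each covariance by at most $x^\alpha/\alpha$, and $\Sigma_{w_{k+1}}$ is nonsingular. So, using (19), we can choose $x_{k+1}\le K/n_k$ such that every $w$ agreeing with $w_{k+1}$ on $[x_{k+1},1]$ satisfies
$$P_w(B_{k,n_k})<1/2,\qquad|\sigma_{n_k}(w)/\sigma_{n_k}(1)-a_{k+1}|\le1/5. \tag{21}$$

The functions $w_k$ converge pointwise to a function $w$ that satisfies (21) for every $k$. On $(0,x_k]$, this $w$ is Lipschitz in $\log x$ with constant $1/k$. Hence it is slowly varying, and $P_w$ belongs to the class. Since $|a_k-a_{k+1}|=1$, (21) contradicts ratio-consistency under $P_w$. ∎

## References

1. S. Bai and M. S. Taqqu. On the validity of resampling methods under long memory. *Ann. Statist.* 45 (2017). arXiv:1512.00819.
2. M. Fragkeskou and E. Paparoditis. Inference for the fourth-order innovation cumulant in linear time series. *J. Time Ser. Anal.* 37 (2016).
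3. E. J. Hannan. The asymptotic distribution of serial covariances. *Ann. Statist.* 4 (1976).
4. J. Hidalgo. Bootstrap long memory processes in the frequency domain. *Ann. Statist.* 49 (2021).
5. L. Horváth and P. Kokoszka. Sample autocovariances of long-memory time series. *Bernoulli* 14 (2008). arXiv:0805.2029.
6. J. R. M. Hosking. Asymptotic distributions of the sample mean, autocovariances, and autocorrelations of long-memory time series. *J. Econometrics* 73 (1996).
7. Y. M. Kim and D. J. Nordman. A frequency domain bootstrap for Whittle estimation under long-range dependence. *J. Multivariate Anal.* 115 (2013).
8. J. Krampe, J.-P. Kreiss and E. Paparoditis. Estimated Wold representation and spectral density-driven bootstrap for time series. *J. R. Stat. Soc. B* 80 (2018). arXiv:1712.07371.
9. J.-P. Kreiss and E. Paparoditis. The hybrid wild bootstrap for time series. *J. Amer. Statist. Assoc.* 107 (2012).
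10. J.-P. Kreiss, E. Paparoditis and D. N. Politis. On the range of validity of the autoregressive sieve bootstrap. *Ann. Statist.* 39 (2011). arXiv:1201.6211.
11. T. McElroy and A. Jach. Subsampling inference for the autocovariances and autocorrelations of long-memory heavy-tailed linear time series. *J. Time Ser. Anal.* 33 (2012).
12. M. Meyer, E. Paparoditis and J.-P. Kreiss. A frequency domain bootstrap for general stationary processes. arXiv:1806.06523.
13. E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171 (2010).
14. D. S. Poskitt, S. D. Grose and G. M. Martin. Higher-order improvements of the sieve bootstrap for fractionally integrated processes. *J. Econometrics* 188 (2015). arXiv:1311.0096.
15. R. T. Powers and E. Størmer. Free states of the canonical anticommutation relations. *Comm. Math. Phys.* 16 (1970).
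16. V. I. Rotar'. Limit theorems for polylinear forms. *J. Multivariate Anal.* 9 (1979).
17. H. Yu, M. S. Kaiser and D. J. Nordman. A subsampling perspective for extending the validity of state-of-the-art bootstraps in the frequency domain. *Biometrika* 110 (2023).
18. P. S. Zhai, M. Kolar and W. B. Wu. Simultaneous inference for covariance and precision matrices of long-range dependent time series. arXiv:2604.16219 (2026).
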